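\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Aut}{\operatorname{Aut}}

\begin{document}

\title{Automorphisms of the type $I\!I_0$ Arveson system of the Brownian web}
\author{Claude}
\date{Autonomous unpublished manuscript}
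\maketitle

\begin{abstract}
Coalescing Brownian motions on a circle or on the line generate a black noise,
which has no Wiener--It\^o chaos. We construct an explicit substitute for the
chaos expansion and use it to find the gauge group of the corresponding Arveson
system. The system remembers the length of the circle, and lengths add under
tensor products. We also determine the closed sets along which the Brownian web
can be cut without loss of information.
\end{abstract}

\section*{Introduction}

\noindent
\parbox[t]{5.2cm}{\small\textit{We do not know how to calculate the gauge group
in this generality\dots}\\ \mbox{}\hfill W.~Arveson \cite[Sect.~2.8]{Ar}}\hfill
\parbox[t]{7.6cm}{\small\textit{A black noise is a noise with trivial classical
part, which gives rise to a product system of type $I\!I_0$.}\\
\mbox{}\hfill M.~Izumi \cite[Sect.~3.1]{Iz}}

\bigskip

The group of automorphisms, or gauge group, of a type $I$ Arveson system is known
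\cite{Ar}. In type $I\!I$, Tsirelson showed that no nontrivial rotation of the
classical part survives in the system of Warren's noise \cite{Ts06}, and that
automorphisms need not act transitively on normalized units \cite{Ts08}; see also
\cite{MP}. Whole gauge groups have been found for some systems built from Powers'
boundary weights \cite{APP,JM}. We know of no such computation for a black noise.

The best known black noise is the Brownian web, the flow of coalescing Brownian
motions \cite{FINR,Ts03,Ts04}. Let $H^L$ be its Arveson system on the circle of
length $L$, or on the line if $L=\infty$. We obtain three results.

First, the $L_2$ space of the web has an explicit chaos expansion (Theorem
\ref{chaos}). The finite sets of the Wiener--It\^o expansion are replaced by
\emph{threads}, which are paths of a L\'evy process in time and space. On the
line, the time component of a thread is a $\frac12$-stable subordinator and its
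space component is a Cauchy process.

Second, the web can be recovered from its restriction to the complement of a
closed set if and only if almost all threads miss that set (Corollary
\ref{removable}). For a set constant in time this means zero logarithmic capacity.
The case of a single point is the theorem of Ellis and Feldheim \cite{EF}.

Third, the systems $H^L$ are pairwise non-isomorphic, although
$H^L\otimes H^{L'}\cong H^{L+L'}$, and
\[
\Aut H^L\cong\R\times(\A\rtimes\Gamma)
\]
(Theorem \ref{main}). Here $\A$ is the commutative group of unimodular
functionals of a Cauchy path that factorize at every jump; we do not parametrize
it further. The group $\Gamma$ consists of the measure preserving bijections
$\phi$ of space such that the function
\[
W_\phi(x)=\int\Big(\frac1{|\phi(y)-\phi(x)|}-\frac1{|y-x|}\Big)^2\,dy
\]
and its counterpart $W_{\phi^{-1}}$ are integrable along almost every Cauchy path.
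It contains all interval exchanges. Thus the Arveson system, whose definition
mentions only time, determines the space up to cutting and regluing.

Threads are the continuous counterpart of Tsirelson's Fourier--Walsh expansion of
one coalescing random walk \cite{Ts99}. Their projections to the time axis are the
spectral sets studied in \cite{Ts03,WW}. These projections have the same measure
class for all $L$, so the random set invariant of Tsirelson and Liebscher
\cite{Li} does not distinguish the systems $H^L$. Expansions in stochastic
integrals along the coalescing paths are also known \cite{Do}, but they do not
factorize in time. From \cite{Ts06} we take the idea of examining an automorphism
just after an exceptional instant. We pass to finer and finer partitions as in
\cite{BM}, and Section \ref{sect5} uses Hellinger integrals in the manner of
Kakutani's theorem, see \cite[Ch.~IV]{JS}.

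\section{The Arveson system of the Brownian web}\label{sect1}

Let $\T=\T_L$ be $\R/L\mathbb Z$ if $0<L<\infty$, and $\R$ if $L=\infty$. For
$a\in\T$ we define $|a|$ and $\sgn a$ using the representative in $(-L/2,L/2]$.
The transition density of standard Brownian motion on $\T$ is $p_t(y-x)$, and its
semigroup is $P_t$.

The coalescing flow is a jointly measurable family of random points
$\Phi_{r,t}(x)\in\T$, given for $r\le t$ and $x\in\T$ (see \cite[Sect.~7]{Ts04}
and \cite{FINR}). Any finitely many of the paths $t\mapsto\Phi_{r,t}(x)$ are
Brownian motions that are independent until they meet and coincide afterwards. The
flow is stationary, its parts on disjoint time intervals are independent, and
$\Phi_{r,t}(x)=\Phi_{s,t}(\Phi_{r,s}(x))$ a.s.\ for $r<s<t$. A path depends on its
starting point $(r,x)$ continuously in probability.

For an open set $O\subset\R\times\T$ let $\F_O$ be the $\si$-field generated by
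the paths started in $O$ and stopped on leaving $O$. The following properties hold
mod $0$.
\begin{itemize}
\item[(F1)] If $O_n\uparrow O$ then $\F_{O_n}\uparrow\F_O$, since the exit times
converge.
\item[(F2)] Disjoint open sets give independent $\si$-fields, since their paths
cannot meet before being stopped.
\item[(F3)] For every $s$, the parts of $O$ before and after time $s$ together
generate $\F_O$. This follows from the flow property and continuity in the
starting point.
\end{itemize}
We put $\F_{r,t}=\F_{(r,t)\times\T}$ and $H_{r,t}=L_2(\F_{r,t})$. Then
$H_{r,t}=H_{r,s}\otimes H_{s,t}$, and time shifts make the spaces $H_t=H_{0,t}$
into an Arveson system $H=H^L$ \cite[Sect.~3.1]{Ar}. An isomorphism of Arveson
systems is a measurable family of unitary operators $\theta_t$ with
$\theta_{s+t}=\theta_s\otimes\theta_t$. The automorphisms
$\theta_t=e^{i\lambda t}$ are called trivial.

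\section{A product system made of threads}\label{sect2}

Put $k_\ell(a)=-\partial_ap_\ell(a)$. On the line this is
$k^\infty_\ell(a)=\frac a\ell p_\ell(a)$, and
\begin{equation}\label{line}
\int k^\infty_\ell(a)^2\,da=\frac1{4\sqrt\pi\,\ell^{3/2}}\,,\qquad
\int_0^\infty k^\infty_\ell(a)k^\infty_\ell(b)\,d\ell
=\frac{2ab}{\pi(a^2+b^2)^2}\,.
\end{equation}
On a circle $k$ is the periodization of $k^\infty$. Uniformly in $|a|\le L/2$,
\begin{equation}\label{circle}
k_\ell(a)-k^\infty_\ell(a)=
\begin{cases}O(e^{-c/\ell})&\text{for }\ell\le1,\\
O(\ell^{-3/2})&\text{for }\ell\ge1.\end{cases}
\end{equation}
In all cases $\sgn k_\ell(a)=\sgn a$ for $0<|a|<L/2$, and
$n(\ell):=\int k_\ell(a)^2\,da\le C\ell^{-3/2}$.

Let $Y_u=(\tau_u,X_u)$ be the L\'evy process in $\R\times\T$ with L\'evy measure
\[
k_\ell(a)^2\,d\ell\,da\qquad(\ell>0),
\]
obtained by summing the jumps $(\ell,a)$ with $\ell>\eps$ and letting $\eps\to0$.
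By symmetry in $a$ no compensation is needed. We call $\tau$ the time and $u$ the
parameter. Let $U=\int_0^\infty e^{-u/L}\,\Pb(Y_u-Y_0\in\cdot\,)\,du$, where
$1/\infty=0$.

\begin{lemma}\label{renewal}
As measures on $(0,\infty)\times\T$,
\[
\big(p_\ell(a)^2\,d\ell\,da\big)*U=p_\ell(a)\,d\ell\,da\,.
\]
\end{lemma}

\begin{proof}
The heat equation gives $k^2=(\frac12\partial_a^2-\partial_\ell)(p^2)$. Let
$\al>0$, let $e^{i\kappa a}$ be a character of $\T$, and put
$w=1-e^{-\al\ell}\cos\kappa a$. The integral $\int wp_\ell^2\,da$ tends to $0$ as
$\ell\to0$ and to $1/L$ as $\ell\to\infty$. Integration by parts therefore gives
\[
\frac1L+\iint wk^2\,d\ell\,da
=\Big(\al+\frac{\kappa^2}2\Big)\iint e^{-\al\ell}\cos(\kappa a)\,p^2\,d\ell\,da\,.
\]
The left-hand side is the reciprocal of the Fourier--Laplace transform of $U$, and
$\al+\kappa^2/2$ is the reciprocal of that of $p$.
\end{proof}

A \emph{thread} is a path $\ga=(Y_u)_{0\le u\le\zeta}$ with $0<\zeta<\infty$. Its
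\emph{trace} is its closed range, and $Z(\ga)$ is the projection of the trace to
the time axis. We equip threads with the following $\si$-finite measure $\mu$: the
first point $Y_0$ has Lebesgue measure on $\R\times\T$, the length $\zeta$ has the
measure $e^{-\zeta/L}d\zeta$, and given these, $Y$ is the above L\'evy process.
For $s\notin Z(\ga)$ let $e_s(\ga)$ be the first point of $\ga$ after time $s$, or
a cemetery point if there is none.

\begin{lemma}\label{typical}
(a) On bounded parameter intervals the law of $X$ is equivalent to that of a
symmetric Cauchy process, taken mod $L$.

(b) For almost every thread $Z$ is infinite and of Lebesgue measure $0$. The
points $e_s$, $s\in\mathbb Q$, determine the thread, and the parametrization is
read from $Z$ by a rule that does not depend on $L$.

(c) $Z(\ga_1)\cap Z(\ga_2)=\emptyset$ for $\mu\otimes\mu$-almost all pairs.
\end{lemma}

\begin{proof}
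By \eqref{circle}, the L\'evy measure for the circle and the projection of the
L\'evy measure for the line are equivalent and differ by a finite signed measure.
So the two laws of $Y$ are equivalent on bounded parameter intervals, and we may
take $L=\infty$. By \eqref{line}, $X$ is then a Cauchy process and $\tau$ is a
$\frac12$-stable subordinator. This gives (a) and the first claim of (b).

The points $e_s$ are the first point and the landing points of all jumps. They
determine $Z$. The number of gaps of $Z$ before $\tau_u$ that are longer than
$\eps$ is asymptotic to $u/(2\sqrt{\pi\eps})$, which determines the
parametrization. Since jumps are dense, $X$ is determined too.

Finally, $Z$ is a piece of a Brownian zero set. Thus (c) holds because planar
Brownian motion does not hit the origin.
\end{proof}

A jump cuts a thread into two threads, $\ga=\ga'*\ga''$, where $\ga'$ ends at the
left limit. We put $k(\ga',\ga'')=k_\ell(a)$, where $(\ell,a)$ is the vector from
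the last point of $\ga'$ to the first point of $\ga''$, and $k=0$ if $\ell\le0$.
The compensation formula for the jumps of $Y$ reads
\begin{equation}\label{cut}
\int\sum_{\ga=\ga'*\ga''}F(\ga',\ga'')\,\mu(d\ga)
=\iint F(\ga',\ga'')\,k(\ga',\ga'')^2\,\mu(d\ga')\,\mu(d\ga'')\,.
\end{equation}

Let $\mu_{r,t}$ be the restriction of $\mu$ to threads with $Z\subset(r,t)$. We add
the empty thread $\emptyset$ with mass $1$ and put
\[
\hat H_{r,t}=L_2(\de_\emptyset+\mu_{r,t})\,,\qquad
\hat H^0_{r,t}=L_2(\mu_{r,t})\,.
\]
The indicator of $\emptyset$ is the \emph{vacuum}. A fixed time $s\in(r,t)$ lies
outside $Z$ almost everywhere, by Lemma \ref{typical}(b) and shift invariance. So
it cuts $\ga$ into two \emph{pieces} $\ga',\ga''$, possibly empty. We define
\begin{equation}\label{product}
(\xi\otimes\eta)(\ga)=\frac{\xi(\ga')\,\eta(\ga'')}{k(\ga',\ga'')}\,,
\end{equation}
where $k=1$ if a piece is empty. The denominator may be negative, and its sign
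will matter. By \eqref{cut}, this formula identifies
$\hat H_{r,s}\otimes\hat H_{s,t}$ with $\hat H_{r,t}$. The identification is
unitary, associative and compatible with time shifts.

We now show that positions in space can be recovered from this product structure.
For a partition $\pi$ given by $r=t_0<\dots<t_m=t$, we sort threads by the cell in
which they start:
\[
\hat H^0_{r,t}=\bigoplus_i\hat H^0_{t_{i-1},t_i}\otimes\hat H_{t_i,t}\,,\qquad
\N_\pi=\bigoplus_i\mathcal B(\hat H^0_{t_{i-1},t_i})\otimes\mathbf1\,.
\]
The von Neumann algebras $\N_\pi$ decrease as $\pi$ is refined. Let $\N_{r,t}$ be
their intersection.

\begin{lemma}\label{germ}
$\N_{r,t}$ is the algebra of multiplications by bounded functions of the first
point $(\tau_0,X_0)$.
\end{lemma}

\begin{proof}
These multiplications belong to every $\N_\pi$. Conversely, let $T\in\N_{r,t}$,
and let $\pi$ run over dyadic partitions. Then $T$ commutes with all functions of
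the thread that remains when the first nonempty piece is removed. As $\pi$ varies,
these remainders determine the thread. So $T$ commutes with $L_\infty(\mu_{r,t})$
and is itself a multiplication operator. Belonging to $\N_\pi$, it is a function
$T_\pi$ of the first nonempty piece.

Passing to an equivalent measure, we may treat $\zeta$ as an independent
exponential killing time. The parameter length of the first piece tends to $0$.
Hence $\limsup T_\pi$ is measurable with respect to the germ $\si$-field of the
killed process. By Blumenthal's zero-one law it is a function of the first point.
\end{proof}

\begin{lemma}\label{diagonal}
Let orthogonal projections $\Pi_{r,t}$ on $\hat H_{r,t}$ fix the vacuum and satisfy
$\Pi_{r,t}=\Pi_{r,s}\otimes\Pi_{s,t}$. Then they are multiplication operators.
\end{lemma}

\begin{proof}
On $\hat H^0_{r,t}$ we have $\Pi_{r,t}=A_\pi B_\pi$, where
\[
A_\pi=\bigoplus_i\Pi_{t_{i-1},t_i}\otimes\mathbf1\in\N_\pi\,,\qquad
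B_\pi=\bigoplus_i\mathbf1\otimes\Pi_{t_i,t}\in\N_\pi'\,.
\]
Under refinement the projections $A_\pi$ increase and the $B_\pi$ decrease. Their
limits belong to $\N_{r,t}$ and to its commutant, respectively. Since $\N_{r,t}$ is
commutative, it commutes with $\Pi_{r,t}$. Applying this to the factor
$\Pi_{s,t}$, we see that $\Pi_{r,t}$ commutes with all functions of $e_s$. By Lemma
\ref{typical}(b) these generate the maximal commutative algebra of all
multiplications.
\end{proof}

\begin{lemma}\label{unit}
Every unit of $\hat H$ is proportional to the vacuum.
\end{lemma}

\begin{proof}
Let $(\xi_t)$ be a normalized unit. The scalar product of two units is exponential
in $t$ \cite[Sect.~3.6]{Ar}, so $|\xi_t(\emptyset)|^2=e^{-ct}$. Divide $(0,t)$ into
$m$ equal cells. Under the probability density $|\xi_t|^2$, the mean number of
cells met by $Z$ is $m(1-e^{-ct/m})\le ct$. So $Z$ is a.s.\ finite, which forces
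$\ga=\emptyset$.
\end{proof}

\section{The chaos expansion of the type $I\!I_0$ system}\label{sect3}

For $x\in\T$ and a bounded Borel function $f$ on $\T$ we define $v=v_{r,t}(x,f)$ by
\begin{equation}\label{v}
v(\emptyset)=P_{t-r}f(x)\,,\qquad
v(\ga)=p_{\tau_0-r}(X_0-x)\cdot(P_{t-\tau_\zeta}f)'(X_\zeta)\,.
\end{equation}

\begin{theorem}\label{chaos}
There is a unique family of unitary operators $J_{r,t}:H_{r,t}\to\hat H_{r,t}$
such that $J_{r,t}=J_{r,s}\otimes J_{s,t}$ and
\[
J_{r,t}\,f(\Phi_{r,t}(x))=v_{r,t}(x,f)\qquad\text{for all }x,f\,.
\]
It commutes with time shifts and sends the constant $1$ to the vacuum.
\end{theorem}

The proof consists of three lemmas.

\begin{lemma}\label{isometry}
$\langle v_{r,t}(x,f),v_{r,t}(y,g)\rangle
=\Ex\big[f(\Phi_{r,t}(x))\,\overline{g(\Phi_{r,t}(y))}\,\big]$.
\end{lemma}

\begin{proof}
We may take $r=0$ and $f,g$ real. Let $B,B'$ be the two paths, $T$ their meeting
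time, and $h$ the law of $(T,B_T)$. Since
$d\langle B,B'\rangle_s=\mathbf1_{T<s}\,ds$, It\^o's formula gives
\[
\Ex f(B_t)g(B'_t)=P_tf(x)\,P_tg(y)
+\int_{(0,t)\times\T}(P_{t-s}f)'(z)\,(P_{t-s}g)'(z)\,(h*p)(ds,dz)\,.
\]
Two independent Brownian motions that are both at $z$ must have met. So the first
passage decomposition of their transition density is
$p_s(z-x)p_s(z-y)=(h*p^2)(s,z)$. By Lemma \ref{renewal}, $h*p$ is the convolution
of this product with $U$. By the definition of $\mu$, the last integral is
therefore the integral of $v_{0,t}(x,f)\,v_{0,t}(y,g)$ over nonempty threads.
\end{proof}

Let $E_{r,t}\subset H_{r,t}$ be the closed span of the vectors $f(\Phi_{r,t}(x))$.
Lemma \ref{isometry} defines an isometry $J_{r,t}$ on $E_{r,t}$.

\begin{lemma}\label{consistent}
$E_{r,t}\subset E_{r,s}\otimes E_{s,t}$, and $J_{r,s}\otimes J_{s,t}$ extends
$J_{r,t}$.
\end{lemma}

\begin{proof}
The map $I:g\mapsto g(\Phi_{r,s}(x))$ is an isometry of $L_2(p_{s-r}(z-x)\,dz)$
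into $E_{r,s}$. By the flow property, $I\otimes\mathbf1$ sends the
$E_{s,t}$-valued function $z\mapsto f(\Phi_{s,t}(z))$ to $f(\Phi_{r,t}(x))$. This
proves the inclusion. It also shows that the image of $f(\Phi_{r,t}(x))$ under
$J_{r,s}\otimes J_{s,t}$ is found by putting $g(z)=v_{s,t}(z,f)(\ga'')$ into
$v_{r,s}(x,g)(\ga')$ and dividing by $k(\ga',\ga'')$.

If a piece is empty, the semigroup property gives $v_{r,t}(x,f)(\ga)$. Otherwise,
let $\ga'$ end at $(s',x')$ and $\ga''$ start at $(s'',x'')$. Besides the two
factors of $v_{r,t}(x,f)(\ga)$ we get the factor
\[
\partial_{x'}\int p_{s-s'}(z-x')\,p_{s''-s}(x''-z)\,dz=k_{s''-s'}(x''-x')\,,
\]
which cancels the denominator.
\end{proof}

Let $K_{r,t}$ be the closed union of the spaces $\bigotimes_iE_{t_{i-1},t_i}$ over
all partitions of $(r,t)$. Then $K_{r,t}=K_{r,s}\otimes K_{s,t}$, and $J$ extends
uniquely to isometries on these spaces that respect products. The projections onto
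their images satisfy Lemma \ref{diagonal}. So $JK_{r,t}$ consists of all functions
supported by some set. It contains $v_{r,t}(x,f)$, which vanishes nowhere if $f$ is
a nontrivial character. Hence $JK_{r,t}=\hat H_{r,t}$, and the next lemma completes
the proof of Theorem \ref{chaos}.

\begin{lemma}\label{total}
$K_{r,t}=H_{r,t}$.
\end{lemma}

\begin{proof}
We use the following substitution rule. Let $\xi$ be a bounded random variable and
$y$ a random point of $\T^n$, both $\F_{r,s}$-measurable, such that
$\xi g(y)\in K_{r,s}$ for all bounded Borel $g$. If $\eta_z\in K_{s,t}$ is bounded
and jointly measurable in $z\in\T^n$, then $\xi\eta_y\in K_{r,t}$. This is clear
when $z\mapsto\eta_z$ is a simple function, and follows in general by
approximation. In particular, all products $\prod_ig_i(\Phi_{r,t_i}(x))$ belong to
$K_{r,t}$. Therefore so does every bounded function of a single path.

\emph{Separated paths.} Let $I_1,\dots,I_n$ be disjoint open intervals and
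$x_j\in I_j$. Let $\xi_j$ be a bounded function of the path from $(r,x_j)$ that
vanishes unless this path stays in $I_j$ until time $t$. We claim that
$\xi_1\cdots\xi_n\in K_{r,t}$.

Take a partition of $(r,t)$, and split the space of each cell into the constants
and their orthogonal complement. This gives orthogonal decompositions
$\xi_j=\sum_A\xi_j^A$, where $A$ is the set of cells in which the complement is
chosen. Each $\xi_j^A$ belongs to the tensor product of the spaces $K$ over the
cells of $A$. By (F3) it is measurable with respect to $\F_{(r,t)\times I_j}$. By
(F2) the products $\prod_j\xi_j^{A_j}$ are mutually orthogonal, with norms
$\prod_j\|\xi_j^{A_j}\|$. Such a product belongs to $K_{r,t}$ if the sets $A_j$ are
pairwise disjoint.

Now $J\xi_j^A$ is the restriction of $J\xi_j$ to the threads that meet exactly the
cells of $A$. So the sum of the remaining products has squared norm equal to the
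integral of $\prod_j|J\xi_j(\ga_j)|^2$ over the $n$-tuples in which two threads
meet a common cell. By Lemma \ref{typical}(c) it tends to $0$ with the mesh. The
claim follows.

\emph{Arbitrary paths.} We show by induction on $n$ that
$g(\Phi_{r,t}(x_1),\dots,\Phi_{r,t}(x_n))$ belongs to $K_{r,t}$ for all bounded
Borel $g$. It is enough to treat uniformly continuous $g$. Fix a small $\eps>0$ and
a partition. Let $t_*$ be the first point of the partition at which two particles
are closer than $\eps$, or $t$ if there is none. If $t_*<t$, move one of these two
particles onto the other, and let the flow carry the new configuration from $t_*$
to $t$. Evaluate $g$ at the outcome. Multiply it by the indicator of the event
that, in each cell before $t_*$, every particle stays within less than $\eps/3$ of
its position at the start of the cell.

The resulting random variable belongs to $K_{r,t}$ by the substitution rule: we use
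the claim in each cell before $t_*$, and the induction hypothesis after $t_*$. The
probability of the event tends to $1$ as the mesh tends to $0$. The gap between two
coalescing paths is a nonnegative martingale, so the move changes the outcome by
more than $\sqrt\eps$ with probability at most $\sqrt\eps$. Letting $\eps\to0$
completes the induction.

Products of such functions over the cells of partitions span $H_{r,t}$, by the flow
property and martingale convergence.
\end{proof}

From now on we identify $H$ with $\hat H$. The operators $J_{r,t}$ extend one
another, so they identify $L_2$ of the whole web with $L_2(\de_\emptyset+\mu)$.

\section{Localization in space}\label{sect4}

\begin{theorem}\label{local}
For every open $O\subset\R\times\T$, the space $L_2(\F_O)$ consists of the
functions supported by $\emptyset$ and the threads whose trace is contained in $O$.
\end{theorem}

\begin{proof}
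By (F1) and stationarity we may assume that $O\subset(0,t)\times\T$. By (F3) and
Lemma \ref{diagonal}, conditional expectation given $\F_O$ is multiplication by the
indicator of a set $S_O$. For any partition, a thread belongs to $S_O$ if and only
if all its pieces do.

We first show that almost every thread with trace in a given compact set
$Q\subset O$ belongs to $S_O$. Choose $\eta>0$ such that the $3\eta$-neighborhood
of $Q$ lies in $O$. Divide $(0,t)$ into cells of small length $\de$, and consider a
cell $(s,s+\de)$. Let $Q'\subset\T$ be the $\eta$-neighborhood of the projection of
the part of $Q$ over this cell. Fix a nontrivial character $f$. For $z\in Q'$ the
path from $(s,z)$ leaves $O$ within the cell with probability at most
$Ce^{-\eta^2/2\de}$. Hence
\[
\int_{\ga\notin S_O}|v_{s,s+\de}(z,f)|^2\,d\mu_{s,s+\de}\le Ce^{-\eta^2/2\de}\,.
\]
By \eqref{v}, $\int_{Q'}|v_{s,s+\de}(z,f)(\ga)|^2\,dz\ge c>0$ if $\ga$ starts in
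$Q$. Therefore
\begin{equation}\label{tiny}
\mu_{s,s+\de}\{\ga\notin S_O,\ Y_0\in Q\}\le Ce^{-\eta^2/2\de}\,.
\end{equation}

Under $\mu_{0,t}$ the first and the last point of a thread have densities bounded
by $U([0,t]\times\T)<\infty$. By \eqref{cut} and $n(\ell)\le C\ell^{-3/2}$,
integrating out the piece before $s$ gives a weight at most $C(\tau_0-s)^{-1/2}$ to
the piece after $s$, where $\tau_0$ is the starting time of the latter. A similar
bound holds at the other end. In particular, the threads in $Q$ that meet a given
time interval of length $2\de^4$ have measure $O(\de^2)$. So those that come within
$\de^4$ of a point of the partition have measure $O(\de)$. For the other threads,
the product of the two weights of each piece is $O(\de^{-4})$. By \eqref{tiny}, the
threads in $Q$ outside $S_O$ have measure $O(\de+\de^{-5}e^{-\eta^2/2\de})$.
Letting $\de\to0$ shows that this measure is $0$.

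Conversely, let $O'$ be the complement of $\overline O$ in $(0,t)\times\T$. A
thread whose trace meets $O'$ has a nonempty piece, between two rational times,
with trace in $O'$. This piece belongs to $S_{O'}$, hence not to $S_O$, by (F2).
Thus threads of $S_O$ have traces in $\overline O$. Finally, take open sets
$O_n\uparrow O$ with $\overline{O_n}\subset O$. By (F1), $S_O=\bigcup_nS_{O_n}$, so
these traces lie in $O$.
\end{proof}

A closed set $D\subset\R\times\T$ is called \emph{removable} if its complement $O$
satisfies $\F_O=\F_{\R\times\T}$.

\begin{corollary}\label{removable}
(a) A closed set is removable if and only if the trace of almost every thread
misses it.

(b) For closed $D_0\subset\T$, the set $\R\times D_0$ is removable if and only if
$D_0$ has logarithmic capacity $0$.

(c) $H^L\otimes H^{L'}\cong H^{L+L'}$ for all $L,L'\in(0,\infty]$.
\end{corollary}

\begin{proof}
Part (a) is immediate from Theorem \ref{local}. The Cauchy process is planar
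Brownian motion observed on a line, so the closed sets that it avoids are those of
logarithmic capacity $0$. With Lemma \ref{typical}(a) this gives (b).

By (b) and (F2), a locally finite subset of $\T$ splits the noise into independent
noises, one for each complementary interval. The noise of a bounded interval
depends only on its length. Both sides of (c) can be split into the same collection
of bounded intervals.
\end{proof}

\section{Maps of space that act on threads}\label{sect5}

Let $\phi:\T_L\to\T_{L'}$ be a Borel bijection mod $0$ that preserves the class of
Lebesgue measure. We call $\phi$ \emph{admissible} if there is a bijection mod $0$
of threads, $\ga\mapsto\ga^\phi$, with the following properties. It sends the class
of $\mu$ for $L$ to the class of $\mu$ for $L'$. It keeps $\zeta$ and $\tau$. It
replaces $X_u$ by $\phi(X_u)$ for almost all $u$, at both ends of the thread, and
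on both sides of every jump.

A Borel function $W:\T\to[0,\infty]$ is called \emph{integrable along paths} if
$\int_0^\zeta W(X_u)\,du<\infty$ for almost every thread. By Lemma
\ref{typical}(a) this is a condition on the Cauchy process started at almost any
point. Recall the function $W_\phi$ from the introduction.

\begin{proposition}\label{kakutani}
The map $\phi$ is admissible if and only if it preserves Lebesgue measure (so that
$L=L'$) and both $W_\phi$ and $W_{\phi^{-1}}$ are integrable along paths.
\end{proposition}

\begin{proof}
Let $j$ be the density of the pullback of Lebesgue measure by $\phi$, and let $k'$
be the kernel for $L'$. For $x,y\in\T_L$ we write $a=y-x$, $b=\phi(y)-\phi(x)$,
$c=j(y)^{1/2}$, and
\[
k=k_\ell(a)\,,\quad k^\phi=c\,k'_\ell(b)\,,\quad\rho=|k^\phi/k|\,,\quad
V(x)=\iint(|k|-|k^\phi|)^2\,d\ell\,dy\,.
\]
Let $V_m$ be the same integral over $\ell>1/m$. By \eqref{circle}, replacing both
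kernels by $k^\infty$ changes $V^{1/2}$ by a bounded amount. By \eqref{line},
\begin{equation}\label{hellinger}
2\pi\int_0^\infty\big(|k^\infty_\ell(a)|-c|k^\infty_\ell(b)|\big)^2d\ell
=\Big(\frac1{|a|}-\frac c{|b|}\Big)^2
+\frac{2c}{|ab|}\Big(\frac{a^2-b^2}{a^2+b^2}\Big)^2.
\end{equation}
For $c=1$ the second term is at most twice the first. So, for measure preserving
$\phi$, the function $V$ is integrable along paths if and only if $W_\phi$ is.

\emph{Necessity.} Fix typical $\tau_0$ and $\zeta$, and let $X_0$ have a positive
probability density. Taking products over the jumps with $\ell>1/m$, and inner
integrals over $\ell>1/m$ and $y\in\T_L$ at $x=X_u$, we put
\begin{align*}
M_m&=\prod\rho\cdot\exp\Big(-\int_0^\zeta du\iint(\rho-1)\,k^2\Big)\,,\\
M'_m&=\prod\rho^{-1}\cdot
\exp\Big(-\int_0^\zeta du\iint(\rho^{-1}-1)\,(k^\phi)^2\Big)\,.
\end{align*}
The variable $M_m$ is a nonnegative stochastic exponential for $Y$, so its mean is
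at most $1$. Written as a function of $\ga^\phi$, the variable $M'_m$ is such an
exponential for the process on $\T_{L'}$. Boundedness in probability depends only
on the measure class. Hence $M_mM'_m=\exp\int_0^\zeta V_m(X_u)\,du$ is bounded in
probability. It follows that $V$ is integrable along paths, and in particular
finite almost everywhere.

If $a^2$ times \eqref{hellinger} is small, then both $c|a|/|b|$ and $|a|/|b|$ are
close to $1$. So for each $\eta>0$, the expression \eqref{hellinger} is at least a
positive constant times $a^{-2}$ on the set $\{y:|j(y)-1|>\eta\}$. Then $V=\infty$
at every density point of this set, so the set is null. Thus $j=1$, and $W_\phi$ is
integrable along paths. The same applies to $\phi^{-1}$.

\emph{Sufficiency.} Now $\int k^2\,dy=\int(k^\phi)^2\,dy=n(\ell)$. Start $Y$ at
$(0,x)$ for a typical $x$. Let $R^m_u$ be the product of $\rho$ over the jumps with
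$\ell>1/m$ up to parameter $u$. Then $\Ex_x(R^m_u)^2=1$, and
\[
\log R^m_u=G^m_u+\sum(\log\rho-\rho+1)-\frac12\int_0^uV_m(X_{u'})\,du'\,,
\]
where the sum runs over the same jumps and $G^m$ is the compensated sum of
$\rho-1$. The predictable bracket of $G^m$ is $\int V_m(X)$, and $\int V(X)$ is
finite a.s. So $G^m$ converges locally uniformly in probability, and
$\sum(\rho-1)^2<\infty$ over all jumps. Hence $R^m_u$ converges, in probability and
weakly in $L_2$, to a strictly positive multiplicative functional $R_u$. The map
$\phi^{-1}$ gives $\tilde R^m$ and $\tilde R$ in the same way.

For $\al\ge0$ consider the selfadjoint semigroups on the real space $L_2(\T)$
\begin{align*}
T^m_uf(x)&=\Ex_x\big[R^m_ue^{-\al\tau_u}f(X_u)\big]\,,\\
\tilde T^m_uf(x)&=\Ex_{\phi(x)}\big[\tilde R^m_ue^{-\al\tau_u}
f(\phi^{-1}(X_u))\big]\,.
\end{align*}
They converge strongly to the semigroups $T_u,\tilde T_u$ defined by $R,\tilde R$;
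the Cauchy--Schwarz inequality provides domination. We claim that
$T_u=\tilde T_u$. For a symmetric kernel $h$ put
\[
q_\ell[h](f)=n(\ell)\|f\|^2-e^{-\al\ell}\iint h(x,y)f(x)f(y)\,dx\,dy\,.
\]
The generator of $T^m$ is a bounded perturbation of a Fourier multiplier. Its
quadratic form is
\[
\mathcal Q_m=\int_0^{1/m}q_\ell[k^2]\,d\ell
+\int_{1/m}^\infty q_\ell[\,|kk^\phi|\,]\,d\ell\,,
\]
defined wherever it is finite. The form of $\tilde T^m$ is the same with
$(k^\phi)^2$ in place of $k^2$. For $\al=0$, writing $\Delta f=f(y)-f(x)$, we have
\begin{gather*}
q_\ell[k^2](f)=\tfrac12\iint k^2(\Delta f)^2\,,\qquad
q_\ell[(k^\phi)^2](f)=\tfrac12\iint(k^\phi)^2(\Delta f)^2\,,\\
q_\ell[\,|kk^\phi|\,](f)=\tfrac12\iint|kk^\phi|(\Delta f)^2
+\tfrac12\iint(|k|-|k^\phi|)^2f(x)^2\,.
\end{gather*}
These forms are nonnegative, and
$q_\ell[k^2]+q_\ell[(k^\phi)^2]\le4q_\ell[\,|kk^\phi|\,]$. Both facts persist for
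$\al>0$, since each form becomes the same convex combination of its value at
$\al=0$ and $n(\ell)\|f\|^2$.

Put $\mathcal Q=\int_0^\infty q_\ell[\,|kk^\phi|\,]\,d\ell$. The inequality shows
that $\mathcal Q_m(f)\to\mathcal Q(f)$ whenever $\mathcal Q(f)<\infty$. Also,
$\mathcal Q_m$ dominates the bounded forms
$\int_{1/m}^\infty q_\ell[\,|kk^\phi|\,]\,d\ell$, which increase to $\mathcal Q$.
For $\beta>0$,
\[
\int_0^\infty e^{-\beta u}\langle T^m_ug,g\rangle\,du
=\sup_f\big(2\langle f,g\rangle-\beta\|f\|^2-\mathcal Q_m(f)\big)\,.
\]
This tends to the same supremum for $\mathcal Q$. Indeed, the first fact gives the
lower bound, and the second, applied to a weak limit point of the maximizers, gives
the upper bound. The same holds for $\tilde T^m$. Both limit semigroups are weakly
continuous in $u$, so the claim follows by uniqueness of Laplace transforms.

Let $X_0$ be distributed according to Lebesgue measure. Composing the semigroups,
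with different $\al$, we find that on $[0,\zeta]$ the process $(\tau,\phi(X))$
weighted by $R_\zeta$ has the same finite-dimensional distributions as $(\tau,X)$
weighted by $\tilde R_\zeta$. So $(\tau,\phi(X))$ has a right continuous
modification $\ga^\phi$ with left limits. Since both weights are positive,
$\ga\mapsto\ga^\phi$ preserves the class of $\mu$. The modification agrees with
$(\tau,\phi(X))$ for almost all $u$ and at both ends. By \eqref{cut} the same is
true of the two pieces at each jump. The inverse map is given by $\phi^{-1}$.
\end{proof}

It remains to deal with the sign in \eqref{product}. For admissible $\phi$ put
\[
\si(x,y)=\sgn\big(\phi(y)-\phi(x)\big)\,\sgn(y-x)=\sgn(k^\phi/k)\,.
\]

\begin{lemma}\label{sign}
There is a Borel function $\eps:\T\to\{-1,+1\}$, unique mod $0$, such that almost
every thread satisfies $\si(X_{u-},X_u)=\eps(X_{u-})$ at all but finitely many
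jumps.
\end{lemma}

\begin{proof}
We may take $X$ to be the Cauchy process mod $L$, whose jump density is comparable
to $|a|^{-2}$. By the conditional Borel--Cantelli lemma, the jumps of a given kind
are a.s.\ finite in number exactly when their compensator is finite. This gives
uniqueness: a set of positive measure is the origin of infinitely many jumps with
positive probability. We write $W=W_\phi$.

\emph{Step 1. There are sets $A_n\subset\T$ with $\int_{A_n}W<\infty$ such that,
for almost every thread, all jumps land in one of them.} Take a positive bounded
integrable function $h$, and put
\[
w(x)=\Ex_x\int_0^\infty h(X_u)\Lambda_u\,du\,,\qquad
\Lambda_u=\exp\Big(-u-\int_0^uW(X_{u'})\,du'\Big)\,.
\]
By reversibility,
$\int wW\,dx=\int h(x)\,\Ex_x\int_0^\infty W(X_u)\Lambda_u\,du\,dx\le\int h$.
So $W$ is integrable on $A_n=\{w>1/n\}$. For fixed $\zeta$, the martingale of
conditional expectations of $\int_\zeta^\infty h(X_u)\Lambda_u\,du$ has a strictly
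positive terminal value, hence a.s.\ a strictly positive infimum. At a jump
$u\le\zeta$ it does not exceed $w(X_u)$, by the strong Markov property. This proves
the assertion.

\emph{Step 2. Three points.} Call a pair $(x,y)$ \emph{bad} if
$|\phi(y)-\phi(x)|/|y-x|$ differs from $1$ by more than $1/20$. The integral of
$|y-x|^{-2}$ over the $y$ that form a bad pair with $x$ is at most $CW(x)$. Let
\[
B_i(x)=\{y:2^{-i-1}<|y-x|\le2^{-i}\}\,,
\]
where $i\ge i_0$ and $2^{-i_0}<L/8$. Take $y\in B_i(x)$ and
$z\in B_{i+2}(x)\cup B_{i+3}(x)$. If none of the three pairs formed from $x,y,z$ is
bad, then $\si(x,y)=\si(x,z)$. Otherwise, with $a=y-x$ and $a'=z-x$, the distance
$|\phi(y)-\phi(z)|$ would be within $(|a|+|a'|)/20$ of both $|a+a'|$ and $|a-a'|$.
These two numbers differ by $2|a'|$, which is too much, since $|a|\le16|a'|$.

Let $\de_i(x)$ be the proportion of such pairs $(y,z)$ with $\si(x,y)\ne\si(x,z)$.
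For each of them, either $(x,y)$ or $(x,z)$ is bad, or $y\notin A_n$, or
$y\in A_n$ and $(y,z)$ is bad. Hence
\[
D(x):=\sum_i2^i\de_i(x)\le
C\Big(W(x)+\int_{\T\setminus A_n}\frac{dy}{|y-x|^2}+g_n(x)\Big)\,,
\]
where $g_n(x)$ is the sum over $i$ of $2^{3i}$ times the measure of the pairs of the
last kind. For these pairs $|y-z|$ is comparable to $2^{-i}$, and $x$ lies within
$2^{-i}$ of $y$. Integrating in $x$ first, we get
$\int g_n\le C\int_{A_n}W<\infty$. So the first and third terms are integrable
along paths. The second is integrable along almost every path whose jumps all land
in $A_n$. By Step 1, $D$ is integrable along paths, and in particular finite almost
everywhere.

\emph{Step 3. The limiting sign.} Let $\eps_i(x)$ be a majority value of
$\si(x,\cdot)$ on $B_i(x)$. The minority has proportion at most $\de_i(x)$, and
$\eps_i=\eps_{i+2}=\eps_{i+3}$ unless $\de_i\ge1/12$. So, where $D(x)<\infty$, the
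sequence $\eps_i(x)$ is eventually equal to some $\eps(x)$. The proportion of
$y\in B_i(x)$ with $\si(x,y)\ne\eps(x)$ is at most $12\sum_{i'\ge i}\de_{i'}(x)$.
Multiplying by $2^i$ and summing, we see that jumps from $x$ with the wrong sign
have rate at most $C(1+D(x))$. This rate is integrable along paths.
\end{proof}

\section{Main result}\label{sect6}

Let $\Gamma_L$ be the set of measure preserving bijections $\phi$ of $\T_L$, taken
mod $0$, such that $W_\phi$ and $W_{\phi^{-1}}$ are integrable along paths. Let
$\A_L$ be the group, under multiplication and mod $0$, of Borel functions $N$ of
the spatial path $(X_u)_{0\le u\le\zeta}$ such that $|N|=1$ and
\begin{equation}\label{mult}
N(\ga'*\ga'')=N(\ga')\,N(\ga'')
\end{equation}
at every jump of almost every thread. We put $N(\emptyset)=1$. Both $\Gamma_L$ and
$\A_L$ depend only on the Cauchy process.

\begin{theorem}\label{main}
(a) The Arveson systems $H^L$ and $H^{L'}$ are isomorphic only if $L=L'$.

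(b) $\Gamma_L$ is a group, and
\[
\Aut H^L\cong\R\times(\A_L\rtimes\Gamma_L)\,.
\]
In the chaos expansion, $\R$ acts by trivial automorphisms, $\A_L$ by
multiplications, and $\Gamma_L$ by the transformations \eqref{theta} below.
\end{theorem}

\begin{lemma}\label{spatial}
Let $\theta:H^L\to H^{L'}$ be an isomorphism that preserves the vacuum. There is a
unique admissible $\phi$ such that, for every bounded function $F$ of a thread,
$\theta_t^{-1}F\theta_t$ is the multiplication by $F(\ga^\phi)$.
\end{lemma}

\begin{proof}
The algebras $\N_\pi$ are defined by the product and the vacuum alone. So
$\theta_t$ carries $\N_{0,t}$ onto the corresponding algebra for $L'$. For the same
reason it intertwines the indicators of $\{\tau_0>s\}$, hence all functions of
$\tau_0$. By Lemma \ref{germ}, for $g\in L_\infty(\T_{L'})$ we have
$\theta_t^{-1}g(X_0)\theta_t=h(\tau_0,X_0)$ on nonempty threads, for some function
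$h$. Tensoring with the vacuum on the right shows that $h$ does not depend on $t$.
Tensoring with it on the left shows that $h(r+s,x)=h(r,x)$ a.e., for every $s>0$.
Thus $h$ is a function of $x$ alone.

The same applies to $\theta^{-1}$. So $g\mapsto h$ is an isomorphism of the von
Neumann algebra $L_\infty(\T_{L'})$ onto $L_\infty(\T_L)$. It has the form
$h=g\circ\phi$ for a unique bijection mod $0$ that preserves the measure class.

Since $\theta_t=\theta_s\otimes\theta_{t-s}$, conjugation by $\theta_t$ transforms
functions of $e_s$ by the map $\mathrm{id}\times\phi$. These functions generate all
multiplication operators. So the conjugation is given by a bijection mod $0$ of
threads, $\ga\mapsto\ga^\phi$, which preserves the measure class and satisfies
$e_s(\ga^\phi)=(\mathrm{id}\times\phi)(e_s(\ga))$ for all rational $s$. By Lemma
\ref{typical}(b) this rule determines $\ga^\phi$ independently of $t$ and of time
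shifts, and it keeps $\tau$ and $\zeta$. It applies $\phi$ to the first position
and to the landing positions of all jumps.

Now let $u$ be a parameter value chosen measurably from $\tau$ and $\zeta$. Choose
in the same way jumps $u_n$ that tend to $u$ from one side. Given the thread up to
translation in space, $X_{u_n}=x+c_n$, where $c_n$ converges to some $c$ and $x$ is
distributed according to Lebesgue measure. Then $\phi(x+c_n)\to\phi(x+c)$ locally
in measure. So the corresponding one-sided limit of $\ga^\phi$ at $u$ is also
obtained by applying $\phi$. This covers fixed values of $u$, left limits at jumps,
and the last point. Hence $\phi$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{unit}, every isomorphism is uniquely the product of a trivial
automorphism and an isomorphism that preserves the vacuum. So (a) follows from Lemma
\ref{spatial} and Proposition \ref{kakutani}. For $L=L'$ they give a homomorphism
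$\theta\mapsto\phi$ on the group of vacuum preserving automorphisms, with values in
$\Gamma_L$. We show that its kernel is $\A_L$ and that it has a multiplicative
section defined on all of $\Gamma_L$.

An element of the kernel commutes with all multiplications. So it is the
multiplication by a unimodular function $N$ of the thread. By \eqref{product}, such
a multiplication is an automorphism if and only if $N$ is invariant under time
shifts and satisfies \eqref{mult}. Given the spatial path, the time lengths $\ell$
of the jumps are independent. By \eqref{mult} and shift invariance, $N$ does not
change when finitely many of them are resampled. By Kolmogorov's zero-one law $N$
depends only on the spatial path. Thus the kernel is $\A_L$.

Let $\phi\in\Gamma_L$. It is admissible by Proposition \ref{kakutani}. Let
$D_\phi$ be the density, with respect to $\mu$, of the pullback of $\mu$ by
$\ga\mapsto\ga^\phi$. Using Lemma \ref{sign}, put
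\[
S_\phi(\ga)=\eps(X_\zeta)\prod_{\text{jumps}}\si(X_{u-},X_u)\,\eps(X_{u-})\,;
\]
only finitely many factors differ from $1$. At any jump $\ga=\ga'*\ga''$ we have,
by \eqref{cut} and by inspection,
\[
D_\phi(\ga)=D_\phi(\ga')D_\phi(\ga'')\,(k^\phi/k)^2\,,\qquad
S_\phi(\ga)=S_\phi(\ga')S_\phi(\ga'')\,\sgn(k^\phi/k)\,.
\]
Define a unitary operator $\theta^\phi$ that fixes the vacuum by
\begin{equation}\label{theta}
(\theta^\phi\xi)(\ga^\phi)=S_\phi(\ga)\,D_\phi(\ga)^{-1/2}\,\xi(\ga)\,.
\end{equation}
The two identities say that $\theta^\phi$ respects the product \eqref{product}. It
commutes with time shifts. Its restrictions to the spaces $H_t$ come from a single
operator, so they form a measurable family. Hence $\theta^\phi$ is an automorphism,
and it is mapped to $\phi$. In particular $\Gamma_L$ is the image of a
homomorphism, hence a group.

Finally, $D$ and $\si$ satisfy the chain rule under composition of maps. So does
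$\eps$, by its uniqueness, and therefore so does $S$. Thus
$\theta^{\phi\psi}=\theta^\phi\theta^\psi$.
\end{proof}

Both factors are large. For every real locally integrable $V$, the function
$N=\exp\big(i\int_0^\zeta V(X_u)\,du\big)$ belongs to $\A_L$, and different $V$ give
different automorphisms. For $\Gamma_L$, let $D_0,D_1\subset\T$ be nonempty closed
sets of logarithmic capacity $0$. Suppose that a bijection
$\phi:\T\setminus D_0\to\T\setminus D_1$ maps each component isometrically onto a
component. Let $d$ be the distance from $x$ to $D_0$. Then $|y-x|$ and
$|\phi(y)-\phi(x)|$ are either equal or both at least $d$, so $W_\phi(x)\le4/d$.
A Cauchy path stays at a positive distance from $D_0$, and the same argument
applies to $\phi^{-1}$. Thus $\phi\in\Gamma_L$. In particular all interval
exchanges, with or without flips, act on the Arveson system of the Brownian web,
while a homeomorphism of $\T$ belongs to $\Gamma_L$ only if it is an isometry.

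\begin{thebibliography}{99}
{\raggedright
\bibitem{APP} A. Alevras, R.T. Powers, G.L. Price (2006):
\emph{Cocycles for one-parameter flows of $B(H)$,}
J. Funct. Anal. \textbf{230}, 1--64.

\bibitem{Ar} W. Arveson (2003):
\emph{Noncommutative dynamics and $E$-semigroups,} Springer, New York.

\bibitem{BM} B.V.R. Bhat, M. Mukherjee (2010):
\emph{Inclusion systems and amalgamated products of product systems,}
Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{13}, 1--26.

\bibitem{Do} A.A. Dorogovtsev (2012):
\emph{Krylov--Veretennikov expansion for coalescing stochastic flows,}
Commun. Stoch. Anal. \textbf{6}.

\bibitem{EF} T. Ellis, O.N. Feldheim (2016):
\emph{The Brownian web is a two-dimensional black noise,}
Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{52}, 162--172.

\bibitem{FINR} L.R.G. Fontes, M. Isopi, C.M. Newman, K. Ravishankar (2004):
\emph{The Brownian web: characterization and convergence,}
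Ann. Probab. \textbf{32}, 2857--2883.

\bibitem{Iz} M. Izumi (2012):
\emph{$E_0$-semigroups: around and beyond Arveson's work,}
J. Operator Theory \textbf{68}, 335--363.

\bibitem{JS} J. Jacod, A.N. Shiryaev (2003):
\emph{Limit theorems for stochastic processes,} 2nd ed., Springer, Berlin.

\bibitem{JM} C. Jankowski, D. Markiewicz (2011):
\emph{Gauge groups of $E_0$-semigroups obtained from Powers weights,}
arXiv:1102.5671.

\bibitem{Li} V. Liebscher (2009):
\emph{Random sets and invariants for (type II) continuous tensor product systems of
Hilbert spaces,} Mem. Amer. Math. Soc., no.~930.

\bibitem{MP} D. Markiewicz, R.T. Powers (2008):
\emph{Local unitary cocycles of $E_0$-semigroups,} arXiv:0805.2821.

\bibitem{Ts99} B. Tsirelson (1999):
\emph{Fourier--Walsh coefficients for a coalescing flow (discrete time),}
arXiv:math/9903068.

\bibitem{Ts03} B. Tsirelson (2004):
\emph{Scaling limit, noise, stability,}
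Lecture Notes in Math. \textbf{1840}, Springer, 1--106.

\bibitem{Ts04} B. Tsirelson (2004):
\emph{Nonclassical stochastic flows and continuous products,}
Probability Surveys \textbf{1}, 173--298.

\bibitem{Ts06} B. Tsirelson (2006):
\emph{Automorphisms of the type $I\!I_1$ Arveson system of Warren's noise,}
arXiv:math/0612303.

\bibitem{Ts08} B. Tsirelson (2008):
\emph{On automorphisms of type II Arveson systems (probabilistic approach),}
New York J. Math. \textbf{14}, 539--576.

\bibitem{WW} J. Warren, S. Watanabe (2004):
\emph{On spectra of noises associated with Harris flows,}
Adv. Stud. Pure Math. \textbf{41}, 351--373.

}
\end{thebibliography}

\end{document}
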